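\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}

\title[Rigidity for self-expanders with constant $|A|$]{Rigidity for self-expanders with second fundamental form of constant norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Chern type problem for self-expanders of the mean curvature flow: must a complete self-expander whose second fundamental form $A$ has constant norm be a linear subspace? First we prove that the answer is yes for surfaces of arbitrary codimension. Next we prove that it is yes for hypersurfaces in $\R^4$. Neither result assumes properness, a volume bound or any other curvature condition. Further, in every dimension, we show that $|A|^2$ cannot be a small positive constant on a complete self-expander hypersurface. Finally we solve the problem in every dimension and codimension for properly immersed self-expanders with Euclidean volume growth.
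\end{abstract}

\maketitle

\section{introduction}

An immersed submanifold $X:\Sigma^n\to\R^{n+k}$, $k\geq 1$, is called a self-expander if its mean curvature vector $\bH$ and the normal part $X^\perp$ of its position vector are related by
\begin{equation}\label{eq-expander}
\bH=\frac12X^{\perp}.
\end{equation}
This says that the dilations $\sqrt t\,\Sigma$, $t>0$, move by mean curvature flow (MCF). All manifolds in this paper are smooth, connected and without boundary.

Self-expanders are the long time limits of many flows of entire graphs, by the work of Ecker and Huisken \cite{EH1}, and they model flows coming out of conical singularities (see Ilmanen \cite{I}). The simplest ones are the linear subspaces.

We are concerned with the analogue, for self-expanders, of Chern's problem on minimal submanifolds of spheres: {\it is every complete self-expander with constant $|A|$ a linear subspace?} Here $A$ is the second fundamental form.

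The corresponding problem for self-shrinker hypersurfaces, where the expected examples are hyperplanes, spheres and cylinders, has received much attention. In $\R^3$ it was solved by Ding and Xin \cite{DX} under polynomial volume growth and by Q.-M. Cheng and Ogata \cite{CO} in general. In $\R^4$ it was solved very recently by Fu and Yang \cite{FY} and by Guan and Zhao \cite{GZ}.

For self-expanders, Ancari and X. Cheng \cite{AC} treated properly immersed surfaces in $\R^3$ with nonpositive scalar curvature. Li and Wei, using the generalized maximum principle, obtained an affirmative answer for complete surfaces in $\R^3$ (Remark 1.1 in \cite{LW3}) and for complete Lagrangian surfaces in $\C^2$ \cite{LW2}. See also Li and Xing \cite{LX} for related results in $\R^4$, including surfaces with constant $|\bH|$. Our first result settles the problem in dimension two.

\begin{theorem}\label{th-1}
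Let $\Sigma$ be a complete self-expander surface immersed in $\R^{2+k}$, $k\geq 1$. If $|A|$ is constant, then $\Sigma$ is a plane through the origin.
\end{theorem}

For hypersurfaces in $\R^4$, Li and Wei \cite{LW1} obtained an affirmative answer under the additional hypothesis that $f_3=\operatorname{tr}A^3$ is constant too. We remove this hypothesis.

\begin{theorem}\label{th-2}
Let $\Sigma$ be a complete self-expander hypersurface immersed in $\R^4$. If $|A|$ is constant, then $\Sigma$ is a hyperplane through the origin.
\end{theorem}

On a self-shrinker hypersurface with $|A|^2\equiv c$, the Simons type equation reads $|\nabla A|^2=c(c-\frac12)$, which excludes $0<c<\frac12$ at once. On a self-expander hypersurface it reads $|\nabla A|^2=c(c+\frac12)$ and excludes no value of $c$. Nevertheless there is a gap in every dimension, and it is enough that $|A|$ be almost constant.

\begin{theorem}\label{th-3}
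For each $n$ there exists $\varepsilon=\varepsilon(n)\in(0,1)$ with the following property. If a complete self-expander hypersurface $\Sigma$ immersed in $\R^{n+1}$ satisfies
\begin{equation}\label{eq-pinch}
(1-\varepsilon)c\leq |A|^2\leq c
\end{equation}
for some constant $c\in[0,\varepsilon]$, then $c=0$ and $\Sigma$ is a hyperplane through the origin.
\end{theorem}

The lower bound in \eqref{eq-pinch} cannot be dropped: the product of $\R^{n-1}$ with a self-expanding curve asymptotic to a nearly straight angle is not flat and has arbitrarily small $\sup|A|$.

In the last part of the paper we allow arbitrary dimension and codimension. Let $V(r)$ denote the volume of $\{p\in\Sigma: |X(p)|\leq r\}$.

\begin{theorem}\label{th-4}
Let $\Sigma$ be an $n$-dimensional properly immersed self-expander in $\R^{n+k}$ with $0<\inf|A|\leq\sup|A|<\infty$. Then there are constants $C,\delta>0$ such that $V(r)\geq Cr^{n+\delta}$ for all large $r$.
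\end{theorem}

It has the following consequence.

\begin{cor}\label{cor-1}
Let $\Sigma$ be an $n$-dimensional properly immersed self-expander in $\R^{n+k}$ with $\liminf_{r\to\infty}r^{-n}V(r)<\infty$. If $|A|$ is constant, then $\Sigma$ is a linear subspace.
\end{cor}

We do not solve the problem in full generality. The cases left open are $n\geq 3$, $k\geq2$, and $n\geq4$, $k=1$ with $|A|^2>\varepsilon(n)$, in both cases for self-expanders not covered by Corollary \ref{cor-1}.

Our proofs take place on limits of the flow $\sqrt t\,\Sigma$, rather than on $\Sigma$ itself. If $|A|^2\equiv c$, a limit at spatial infinity splits off a line, and the other factor is a flow of one dimension less with $|A|^2\equiv c/t$. Splitting at infinity is familiar for shrinking solitons; see Naber \cite{N} and Wang \cite{W}. The factor need not be self-similar, but it exists for all $t>0$, and this is what we exploit.

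The paper is arranged in the following way. Section 2 fixes notation and recalls some facts on MCF. In Section 3 we prove the splitting and Theorem \ref{th-1}. Section 4 treats hypersurfaces and contains the proofs of Theorems \ref{th-2} and \ref{th-3}. In Section 5 we prove Theorem \ref{th-4} and Corollary \ref{cor-1}.

\section{Definitions and notation}

For an immersion $X:\Sigma^n\to\R^{n+k}$, we write $g$, $\nabla$, $\Delta$ and $d\sigma$ for the induced metric, connection, Laplacian and volume element, and $B_R(p)$ for the geodesic ball of radius $R$ centered at $p$. The superscripts $\top$ and $\perp$ denote tangential and normal parts. The second fundamental form is $A(Y,Z)=(D_YZ)^\perp$, where $D$ is the Euclidean connection, and $\bH=\operatorname{tr}A$. In particular $|\bH|^2\leq n|A|^2$.

For a hypersurface with a local unit normal, $h_{jl}$ denotes the scalar second fundamental form and $H$ its trace. The components of the covariant derivatives are $h_{ijl}$ and $h_{ijlm}$. By the Codazzi equation, $h_{ijl}$ is totally symmetric.

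On a self-expander, \eqref{eq-expander} gives
\begin{equation}\label{eq-radial}
\frac12\Delta|X|^2=n+2|\bH|^2,\qquad |\nabla|X||^2=1-\frac{4|\bH|^2}{|X|^2},
\end{equation}
the second identity holding where $X\neq0$. A complete self-expander with $A\equiv0$ is an affine subspace with $X^\perp=0$, hence a linear subspace.

For self-expander hypersurfaces we need the Simons type equation for the drifted Laplacian $\mathcal L=\Delta+\frac12\langle X,\nabla\cdot\rangle$ (see X. Cheng and Zhou \cite{CZ}):
\begin{equation}\label{eq-simons}
\frac12\mathcal L|A|^2=|\nabla A|^2-\frac12|A|^2-|A|^4.
\end{equation}

\begin{definition}
An immortal flow is a smooth family of immersions $F:M\times(0,\infty)\to\R^{N}$ such that $\partial_tF=\bH$, every induced metric $g(t)$ is complete, and $|A|^2\leq K/t$ for some constant $K$.
\end{definition}

A complete self-expander with bounded $|A|$ generates an immortal flow. Indeed, the vector field $-\frac12X^\top$ grows at most linearly in the intrinsic distance, so its flow $\psi_s$ is defined for all $s\in\R$. Put
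\begin{equation}\label{eq-flow}
F(p,t)=\sqrt t\,X(\psi_{\log t}(p)).
\end{equation}
Then $F(\cdot,1)=X$, and
\begin{equation}\label{eq-flow-2}
\partial_tF=\frac{F^\perp}{2t}=\bH,\qquad |A|^2(p,t)=\frac1t|A_\Sigma|^2(\psi_{\log t}(p)).
\end{equation}

We recall some evolution equations (see \cite{Hu}, \cite{AB}). Along any MCF,
\begin{align}
\partial_tg&=-2\langle\bH,A\rangle,\label{ev-g}\\
(\partial_t-\Delta)|\bH|^2&=-2|\nabla\bH|^2+2|\langle\bH,A\rangle|^2\leq2|A|^2|\bH|^2,\label{ev-H}
\end{align}
and in codimension $1$,
\begin{equation}\label{ev-h}
\partial_th_{jl}=\Delta h_{jl}-2Hh_{jp}g^{pq}h_{ql}+|A|^2h_{jl}.
\end{equation}

The interior estimates for MCF (\cite{EH2}, and \cite{CY} in arbitrary codimension) show that an immortal flow satisfies $|\nabla^jA|^2\leq C_jt^{-j-1}$, where $C_j$ depends only on $j$, $K$ and the dimensions. The bound on $A$ also bounds the sectional curvature, and bounds the injectivity radius from below. So the standard compactness theorem for MCF (see, e.g., \cite{CH}) applies in the following form.

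\begin{prop}\label{prop-compact}
Let $F_m:M_m^n\times(0,\infty)\to\R^N$ be immortal flows with the same constant $K$, and let $p_m\in M_m$ satisfy $F_m(p_m,1)=0$. After passing to a subsequence, there are an immortal flow $F_\infty:M^n\times(0,\infty)\to\R^N$, a point $p\in M$, an exhaustion of $M$ by open sets $U_m\ni p$, and embeddings $\Phi_m:U_m\to M_m$ with $\Phi_m(p)=p_m$, such that $F_m(\Phi_m(\cdot),\cdot)\to F_\infty$ smoothly on compact subsets of $M\times(0,\infty)$.
\end{prop}

The convergence here is intrinsic and pointed. No properness or extrinsic volume bound is required.

\section{Self-expander surfaces of arbitrary codimension}

We begin with the behavior at infinity of self-expanders with bounded second fundamental form.

\begin{prop}\label{prop-split}
Let $\Sigma^n$, $n\geq2$, be a complete self-expander in $\R^{n+k}$ with $c_0\leq|A|^2\leq c_1$. Then there are a unit vector $e$ and an $(n-1)$-dimensional immortal flow $G:M'\times(0,\infty)\to e^\perp=\R^{n+k-1}$ with
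\begin{equation}\label{eq-split}
\frac{c_0}{t}\leq|A|^2\leq\frac{c_1}{t}.
\end{equation}
Moreover the product of $G(\cdot,1)$ with the line $\R e$ is a smooth pointed limit of translates of $\Sigma$.
\end{prop}

\begin{proof}
The Ricci curvature of $\Sigma$ is bounded, and $\Delta|X|^2\geq2n$ by \eqref{eq-radial}. By the Omori--Yau maximum principle, $|X|$ is unbounded. Choose $p_m\in\Sigma$ such that $|X(p_m)|\to\infty$ and $e_m=X(p_m)/|X(p_m)|$ converges to a unit vector $e$.

Let $F$ be the flow \eqref{eq-flow} and put $F_m=F-X(p_m)$. By Proposition \ref{prop-compact}, a subsequence of these flows, based at $p_m$, converges to an immortal flow $F_\infty$ on a manifold $M$. It satisfies \eqref{eq-split} by \eqref{eq-flow-2}. Again by \eqref{eq-flow-2}, along $F_m$ we have
\[
e_m^\perp=\frac{2t\bH-F_m^\perp}{|X(p_m)|}.
\]
After pulling back by $\Phi_m$, the numerator is bounded on compact subsets of $M\times(0,\infty)$, uniformly in $m$. Hence $e^\perp=0$ along $F_\infty$; that is, $e$ is tangent at every point and time.

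The function $s=\langle F_\infty,e\rangle$ is independent of $t$, because $\partial_ts=\langle\bH,e\rangle=0$. Its gradient $E$ with respect to $g(t)$ satisfies $dF_\infty(E)=e$. Differentiating this identity, we see that $E$ is a parallel unit vector field and that $A(E,\cdot)=0$. By \eqref{ev-g}, $(\partial_tg)(E,\cdot)=0$. Since $g(E,\cdot)=ds$ does not depend on $t$, neither does $E$.

Let $M'=\{s=0\}$. The flow of $E$ identifies $M$ with $M'\times\R$, and under this identification
\[
F_\infty((q,s),t)=G(q,t)+se,\qquad G=F_\infty|_{M'\times(0,\infty)}.
\]
Thus $M'$ is connected, and $G$ is an immortal flow in the hyperplane orthogonal to $e$ with the same $|A|$ as $F_\infty$.
\end{proof}

When $n=2$, $G$ is a flow of curves. If its curvature depends only on time, a change of the time variable turns it into the linear heat equation, as for the helices studied in \cite{AAAW}. The next lemma shows that a solution whose length decays like a power of time needs infinitely many components. Its proof computes the inner products of all derivatives inductively, in the spirit of Bryant's study \cite{B} of minimal surfaces of constant curvature.

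\begin{lemma}\label{lem-heat}
Let $J\subset\R$ be an open interval and let $C,\alpha>0$. There is no smooth map $W:J\times(0,\infty)\to\R^d$ satisfying
\[
\partial_\tau W=\partial_u^2W,\qquad |W(u,\tau)|^2=C\tau^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Suppose that $W$ exists. Put
\[
P_{ij}=\langle\partial_u^iW,\partial_u^jW\rangle,\qquad \mu_l(\tau)=\Big(-\frac12\frac{d}{d\tau}\Big)^l(C\tau^{-\alpha}).
\]
We claim that, for all $l\geq0$,
\begin{equation}\label{eq-gram}
P_{ij}=(-1)^{i-l}\mu_l\qquad\text{whenever } i+j=2l.
\end{equation}
For $l=0$ this is the hypothesis. Assume that it holds for $l$. We use the identity
\begin{equation}\label{eq-gram-2}
\partial_uP_{ij}=P_{i+1,j}+P_{i,j+1}.
\end{equation}
For $i+j=2l$ its left side vanishes. So the functions $P_{ij}$ with $i+j=2l+1$ agree up to sign. They all vanish, since $2P_{l,l+1}=\partial_uP_{ll}=0$. Now \eqref{eq-gram-2} with $i+j=2l+1$ gives
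\[
P_{ij}=(-1)^{i-l-1}P_{l+1,l+1}\qquad\text{whenever } i+j=2l+2.
\]
By the heat equation,
\[
\mu_l'=\partial_\tau P_{ll}=2P_{l+2,l}=-2P_{l+1,l+1}.
\]
Hence $P_{l+1,l+1}=\mu_{l+1}$, and the claim is proved.

With $C'=2^\alpha C/\Gamma(\alpha)>0$ we have
\begin{equation}\label{eq-moment}
\mu_l(\tau)=C'\int_0^\infty\xi^le^{-2\tau\xi}\xi^{\alpha-1}d\xi.
\end{equation}
Fix a point $(u,\tau)$. The $d+1$ vectors $\partial_u^{2j}W(u,\tau)$, $0\leq j\leq d$, lie in $\R^d$. So there are real numbers $b_j$, not all zero, with $\sum_jb_j\partial_u^{2j}W(u,\tau)=0$. Taking the squared norm and using \eqref{eq-gram} and \eqref{eq-moment}, we get
\[
0=\sum_{i,j=0}^d(-1)^{i+j}b_ib_j\mu_{i+j}(\tau)
=C'\int_0^\infty\Big(\sum_{j=0}^db_j(-\xi)^j\Big)^2e^{-2\tau\xi}\xi^{\alpha-1}d\xi.
\]
The last integral is positive, a contradiction.
\end{proof}

Now we prove Theorem \ref{th-1}.

\begin{proof}[Proof of Theorem \ref{th-1}]
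Suppose that $|A|^2\equiv c>0$. Proposition \ref{prop-split} gives an immortal flow $G$ of curves in $\R^{k+1}$ with $|\bH|^2=|A|^2=c/t$. Let $u\in J$ be an arclength parameter on an arc of $G(\cdot,1)$. By \eqref{ev-g},
\[
\partial_t|\partial_uG|^2=-\frac{2c}{t}|\partial_uG|^2,
\]
and so $|\partial_uG|^2=t^{-2c}$. As this is independent of $u$, the curvature vector is $\bH=t^{2c}\partial_u^2G$. In the time variable
\[
\tau=\frac{t^{1+2c}}{1+2c}\in(0,\infty),
\]
the flow equation becomes $\partial_\tau G=\partial_u^2G$. Therefore $W=\partial_uG$ solves the heat equation, and
\[
|W|^2=\big((1+2c)\tau\big)^{-\alpha},\qquad\alpha=\frac{2c}{1+2c}>0.
\]
This contradicts Lemma \ref{lem-heat}. Hence $A\equiv0$, and $\Sigma$ is a plane through the origin.
\end{proof}

\section{Self-expanders of codimension $1$}

In this section we prove Theorems \ref{th-2} and \ref{th-3}. For the first one we need a fact about surfaces in $\R^3$ which does not involve the flow.

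\begin{prop}\label{prop-surface}
Let $M$ be a complete surface immersed in $\R^3$. If $|A|^2\equiv c$ and $|\nabla A|^2\equiv b$ for positive constants $c$ and $b$, then $M$ is compact.
\end{prop}

\begin{proof}
Passing to a double cover if necessary, we assume that $M$ is oriented, so that $H$ is a smooth function. The principal curvatures $\kappa_1,\kappa_2$ satisfy
\[
(\kappa_1-\kappa_2)^2=2c-H^2.
\]
Thus $|H|\leq\sqrt{2c}$, and the set of umbilic points is $Z_+\cup Z_-$, where $Z_\pm=\{H=\pm\sqrt{2c}\}$.

At any point, take an orthonormal basis of principal directions. Differentiating $|A|^2=c$ gives $\kappa_1h_{11l}+\kappa_2h_{22l}=0$ for $l=1,2$. Together with $\nabla_lH=h_{11l}+h_{22l}$, this yields
\[
(\kappa_2-\kappa_1)h_{11l}=\kappa_2\nabla_lH,\qquad(\kappa_1-\kappa_2)h_{22l}=\kappa_1\nabla_lH.
\]
On the other hand, by the Codazzi equation,
\[
b=h_{111}^2+3h_{112}^2+3h_{221}^2+h_{222}^2\leq3\sum_{l=1}^2(h_{11l}^2+h_{22l}^2).
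\]
Multiplying by $(\kappa_1-\kappa_2)^2$, we obtain
\begin{equation}\label{eq-gradH}
|\nabla H|^2\geq\beta^2(2c-H^2),\qquad\beta=\sqrt{\frac{b}{3c}}.
\end{equation}
In particular the critical points of $H$ are exactly the umbilic points.

Consider an umbilic point. There $\nabla H=0$, so $h_{221}=-h_{111}$ and $h_{112}=-h_{222}$. It follows that
\[
\sum_{i,j}h_{ijl}h_{ijm}=2(h_{111}^2+h_{222}^2)\delta_{lm}=\frac b2\delta_{lm}.
\]
Differentiating $|A|^2=c$ twice and using $h_{ij}=\frac H2\delta_{ij}$ at this point, we find
\[
0=\sum_{i,j}h_{ij}h_{ijlm}+\sum_{i,j}h_{ijl}h_{ijm}=\frac H2(\nabla^2H)_{lm}+\frac b2\delta_{lm}.
\]
Hence the points of $Z_+$ are nondegenerate maxima of $H$ and the points of $Z_-$ are nondegenerate minima. Both sets are closed and discrete. Therefore $M\setminus Z_-$ is connected and dense in $M$.

The vector field $\nabla H$ is bounded, so its flow is complete. The function $\theta=\arccos(H/\sqrt{2c})$ takes values in $[0,\pi]$. Away from the umbilic points it is smooth, its gradient is a negative multiple of $\nabla H$, and $|\nabla\theta|\geq\beta$ by \eqref{eq-gradH}. So every trajectory of $\nabla H$ has length at most $\pi/\beta$. By completeness, the forward trajectory of a point of $M\setminus Z_-$ converges to a critical point of $H$. This point lies in $Z_+$, since $H$ is nondecreasing along the trajectory.

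Thus $M\setminus Z_-$ is the disjoint union of the basins of attraction of the points of $Z_+$. Each basin is open, because a nondegenerate maximum attracts a neighborhood of itself. By connectedness, $Z_+$ consists of a single point. Every point of the dense set $M\setminus Z_-$ is at distance at most $\pi/\beta$ from it. So $M$ is bounded and complete, hence compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-2}]
Suppose that $|A|^2\equiv c>0$. By \eqref{eq-simons}, $|\nabla A|^2\equiv c^2+\frac c2$ on $\Sigma$. Let $G:M'\times(0,\infty)\to\R^3$ be the immortal flow of surfaces given by Proposition \ref{prop-split}. The product of $G(\cdot,1)$ with a line is a smooth limit of translates of $\Sigma$. So the complete surface $G(\cdot,1)$ also has $|A|^2\equiv c$ and $|\nabla A|^2\equiv c^2+\frac c2$. By Proposition \ref{prop-surface}, $M'$ is compact.

Since $(\partial_t-\Delta)|G|^2=-4$, the maximum principle gives
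\[
0\leq\max_{M'}|G(\cdot,t)|^2\leq\max_{M'}|G(\cdot,1)|^2-4(t-1)
\]
for all $t\geq1$, which is impossible. Hence $A\equiv0$, and $\Sigma$ is a hyperplane through the origin.
\end{proof}

For Theorem \ref{th-3} we need a Liouville type lemma. The idea comes from Wiman--Valiron theory (see \cite{Ha}): near a suitable point of almost maximal modulus, an entire function resembles an exponential. In the rest of this section $i=\sqrt{-1}$, and $|a|$ is the Hermitian norm of a complex matrix $a$.

\begin{lemma}\label{lem-liouville}
Let $a=(a_{jl})$ be a symmetric $n\times n$ matrix of entire functions on $\C^n$ such that
\[
\partial_pa_{jl}=\partial_ja_{pl},\qquad |a(x+iy)|\leq Ce^{C|y|^2}\quad(x,y\in\R^n)
\]
for some constant $C$. If $\sum_{j,l}a_{jl}^2$ is constant on $\R^n$, then $a$ is constant.
\end{lemma}

\begin{proof}
By analytic continuation, $\sum a_{jl}^2$ is constant on $\C^n$. Suppose that $a$ is not constant, and define
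\[
\varphi(r)=\log\sup\{|a(x+ir\omega)|:\ x,\omega\in\R^n,\ |\omega|=1\},\qquad r\in\R.
\]
This function is finite and even. For fixed $x$ and $\omega$, the map $\zeta\mapsto a(x+\zeta\omega)$ is holomorphic and bounded on horizontal strips, so the three lines theorem shows that $\varphi$ is convex. By Liouville's theorem, $\varphi$ is unbounded. Hence $\varphi(r)\to\infty$ as $r\to\infty$, and the right derivative $\varphi'$ is nondecreasing, with $\varphi'\geq\rho_0$ on $[r_0,\infty)$ for some $\rho_0,r_0>0$.

Since $\varphi(r)=O(r^2)$, the function $\varphi'$ grows at most polynomially. Consequently, for each integer $m\geq1$ there is $r_m\geq r_0+m$ with
\[
\varphi'(r_m+m)\leq\Big(1+\frac1m\Big)\varphi'(r_m-m);
\]
otherwise $\varphi'$ would grow exponentially. Put $\rho_m=\varphi'(r_m)\geq\rho_0$. Then $|\varphi'-\rho_m|\leq\rho_m/m$ on $[r_m-m,r_m+m]$, and so
\begin{equation}\label{eq-phi}
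\varphi(r_m+s)-\varphi(r_m)\leq\rho_ms+\frac{\rho_m|s|}{m}\qquad\text{for }|s|\leq m.
\end{equation}

Choose $z_m=x_m+ir_m\omega_m$, with $|\omega_m|=1$, such that $|a(z_m)|\geq\frac12e^{\varphi(r_m)}$. Along a subsequence, $\omega_m$ converges to a real unit vector $\omega$. Define
\[
b_m(z)=e^{-\varphi(r_m)}a\Big(z_m+\frac{z}{\rho_m}\Big).
\]
For $z=x+iy$, write $|r_m\omega_m+y/\rho_m|=r_m+s$. Then
\[
\rho_m|s|\leq|y|,\qquad\rho_ms\leq\langle\omega_m,y\rangle+\frac{|y|^2}{2r_m\rho_m}.
\]
If $|y|\leq m\rho_0$, then $|s|\leq m$, and \eqref{eq-phi} gives
\[
|b_m(z)|\leq\exp\Big(\langle\omega_m,y\rangle+\frac{|y|^2}{2r_m\rho_0}+\frac{|y|}{m}\Big).
\]
By Montel's theorem, a subsequence of $b_m$ converges locally uniformly to an entire symmetric matrix $b$ with
\[
|b(0)|\geq\frac12,\qquad|b(x+iy)|\leq e^{\langle\omega,y\rangle}.
\]
Write $\omega\cdot z=\sum_j\omega_jz_j$. The entire map $e^{i\omega\cdot z}b(z)$ is bounded. Hence $b(z)=e^{-i\omega\cdot z}B$ for a constant symmetric matrix $B\neq0$.

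The relation $\partial_pa_{jl}=\partial_ja_{pl}$ passes to $b$ and gives $\omega_pB_{jl}=\omega_jB_{pl}$. Multiplying by $\omega_p$, summing over $p$ and using the symmetry of $B$, we get $B_{jl}=\gamma\,\omega_j\omega_l$ with $\gamma\in\C\setminus\{0\}$. Therefore
\[
0\neq\gamma^2=\sum_{j,l}B_{jl}^2=\lim_{m\to\infty}e^{-2\varphi(r_m)}\sum_{j,l}a_{jl}(z_m)^2=0,
\]
because $\sum a_{jl}^2$ is constant and $\varphi(r_m)\to\infty$. This contradiction proves the lemma.
\end{proof}

Using Lemma \ref{lem-liouville}, we obtain the gap theorem.

\begin{proof}[Proof of Theorem \ref{th-3}]
If the theorem fails for some $n$, there are complete self-expander hypersurfaces $\Sigma_m$ in $\R^{n+1}$ and numbers $0<c_m\leq\frac1m$ with
\[
\Big(1-\frac1m\Big)c_m\leq|A|^2\leq c_m\quad\text{on }\Sigma_m.
\]
Choose any $p_m\in\Sigma_m$. Let $F_m$ be the flow \eqref{eq-flow} of $\Sigma_m$, translated so that $F_m(p_m,1)=0$. By Proposition \ref{prop-compact}, a subsequence converges to an immortal flow with $A\equiv0$. This limit is a static hyperplane, which we identify with $\R^n$.

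On each ball of $\R^n$, for large $m$, choose a unit normal for $F_m(\Phi_m(\cdot),\cdot)$. Let $g^{(m)}$ and $h^{(m)}$ be the metric and the scalar second fundamental form of this flow. Then $g^{(m)}_{jl}\to\delta_{jl}$ and $h^{(m)}\to0$ smoothly on compact subsets of $\R^n\times(0,\infty)$. The tensors
\[
a^{(m)}=c_m^{-1/2}h^{(m)}
\]
satisfy the Codazzi equation and, by \eqref{eq-flow-2},
\[
\Big(1-\frac1m\Big)\frac1t\leq|a^{(m)}|^2_{g^{(m)}}\leq\frac1t.
\]
After division by $\sqrt{c_m}$, equation \eqref{ev-h} is a linear parabolic system for $a^{(m)}$ with scalar principal part. Its coefficients converge smoothly to those of the Euclidean heat equation. By interior parabolic estimates, a subsequence of $a^{(m)}$ converges smoothly on compact sets to a symmetric matrix $a$ on $\R^n\times(0,\infty)$ with
\begin{equation}\label{eq-limit}
\partial_ta=\Delta a,\qquad\partial_pa_{jl}=\partial_ja_{pl},\qquad\sum_{j,l}a_{jl}^2=\frac1t.
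\end{equation}

Fix $t>0$. The solution $a$ is bounded on $\R^n\times[t/2,t]$. By uniqueness for bounded solutions of the heat equation,
\[
a(x,t)=(2\pi t)^{-n/2}\int_{\R^n}\exp\Big(-\frac{1}{2t}\sum_j(x_j-\xi_j)^2\Big)a(\xi,t/2)\,d\xi.
\]
The right side extends to an entire function of $x$, and
\[
|a(x+iy,t)|\leq\sqrt{2/t}\;e^{|y|^2/(2t)}.
\]
The symmetry of $a$ and the second identity in \eqref{eq-limit} extend to $\C^n$. By Lemma \ref{lem-liouville}, $a(\cdot,t)$ is constant for every $t$. Then $\partial_ta=\Delta a=0$, which contradicts the last identity in \eqref{eq-limit}.
\end{proof}

\section{The volume growth of self-expanders}

In this section the dimension and the codimension are arbitrary. We first show that, if $|A|$ stays between two positive constants, then the mean curvature cannot be small on large balls.

\begin{lemma}\label{lem-H}
Let $\Sigma$ be a complete self-expander in $\R^{n+k}$ with $0<c_0\leq|A|^2\leq c_1$. Then there are constants $L,\eta>0$ such that
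\[
\int_{B_L(p)}|\bH|^2d\sigma\geq\eta\qquad\text{for all }p\in\Sigma.
\]
\end{lemma}

\begin{proof}
Otherwise there are $p_m\in\Sigma$ with $\int_{B_m(p_m)}|\bH|^2d\sigma\to0$. Let $F$ be the flow \eqref{eq-flow}. By Proposition \ref{prop-compact}, a subsequence of the flows $F-X(p_m)$, based at $p_m$, converges to an immortal flow with
\[
\frac{c_0}{t}\leq|A|^2\leq\frac{c_1}{t},\qquad\bH(\cdot,1)\equiv0.
\]
On this flow consider $w=e^{-2c_1t}|\bH|^2$ for $t\geq1$. It vanishes at $t=1$, and $(\partial_t-\Delta)w\leq0$ by \eqref{ev-H}. The metrics are complete, and the curvature, $\partial_tg$, $w$ and $\nabla w$ are bounded for $t\geq1$. Under these conditions the maximum principle holds on noncompact manifolds (see \cite{EH2}), and it gives $w\equiv0$.

So the limit flow is static for $t\geq1$. At any point $q$,
\[
c_0\leq|A|^2(q,1)=|A|^2(q,t)\leq\frac{c_1}{t}\qquad\text{for all }t\geq1,
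\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-4}]
A properly immersed submanifold is complete, so Lemma \ref{lem-H} applies. Let $L$ and $\eta$ be its constants, and put $\Sigma_r=\{|X|\leq r\}$, a compact set. Since $|\bH|$ is bounded, \eqref{eq-radial} gives $R_0>0$ such that $V(R_0)>0$ and $|\nabla|X||\geq\frac12$ wherever $|X|\geq R_0$.

Let $r\geq R_0+L$ and $p\in\Sigma_r$. There is a point $q\in\Sigma_{r-L}$ at distance at most $2L$ from $p$. Indeed, if $p\notin\Sigma_{r-L}$, follow $-\nabla|X|$ with unit speed until $|X|=r-L$. Then $B_L(q)\subset B_{3L}(p)\cap\Sigma_r$, and therefore
\begin{equation}\label{eq-local}
\int_{B_{3L}(p)\cap\Sigma_r}|\bH|^2d\sigma\geq\eta.
\end{equation}
The Ricci curvature of $\Sigma$ is bounded from below. By volume comparison, all geodesic balls of radius $3L$ have volume at most some constant $v$. Integrating \eqref{eq-local} over $p\in\Sigma_r$ and using Fubini's theorem, we obtain
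\begin{equation}\label{eq-average}
\eta V(r)\leq v\int_{\Sigma_r}|\bH|^2d\sigma.
\end{equation}

By \eqref{eq-radial}, the divergence theorem and the coarea formula,
\begin{align*}
nV(r)+2\int_{\Sigma_r}|\bH|^2d\sigma&=r\int_{\partial\Sigma_r}|\nabla|X||\\
&\leq r\int_{\partial\Sigma_r}\frac{1}{|\nabla|X||}=rV'(r).
\end{align*}
With \eqref{eq-average}, this gives $rV'(r)\geq(n+\delta)V(r)$ for $r\geq R_0+L$, where $\delta=2\eta/v$. Hence $r^{-n-\delta}V(r)$ is positive and nondecreasing for these $r$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1}]
If $|A|$ were a positive constant, Theorem \ref{th-4} would give $r^{-n}V(r)\to\infty$. So $A\equiv0$, and $\Sigma$ is a linear subspace.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAAW} D. J. Altschuler, S. J. Altschuler, S. B. Angenent and L. F. Wu, {\it The zoo of solitons for curve shortening in $\R^n$}, Nonlinearity {\bf 26} (2013), 1189--1226.

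\bibitem{AC} S. Ancari and X. Cheng, {\it Volume properties and rigidity on self-expanders of mean curvature flow}, Geom. Dedicata {\bf 216} (2022); arXiv:2012.03364.

\bibitem{AB} B. Andrews and C. Baker, {\it Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. {\bf 85} (2010), 357--395.

\bibitem{B} R. L. Bryant, {\it Minimal surfaces of constant curvature in $S^n$}, Trans. Amer. Math. Soc. {\bf 290} (1985), 259--271.

\bibitem{CY} B.-L. Chen and L. Yin, {\it Uniqueness and pseudolocality theorems of the mean curvature flow}, Comm. Anal. Geom. {\bf 15} (2007), 435--490.

\bibitem{CH} J. Chen and W. He, {\it A note on singular time of mean curvature flow}, Math. Z. {\bf 266} (2010), 921--931.

\bibitem{CO} Q.-M. Cheng and S. Ogata, {\it 2-dimensional complete self-shrinkers in $\R^3$}, Math. Z. {\bf 284} (2016), 537--542.

\bibitem{CZ} X. Cheng and D. Zhou, {\it Spectral properties and rigidity for self-expanding solutions of the mean curvature flows}, Math. Ann. {\bf 371} (2018), 371--389.

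\bibitem{DX} Q. Ding and Y. L. Xin, {\it The rigidity theorems of self-shrinkers}, Trans. Amer. Math. Soc. {\bf 366} (2014), 5067--5085.

\bibitem{EH1} K. Ecker and G. Huisken, {\it Mean curvature evolution of entire graphs}, Ann. of Math. (2) {\bf 130} (1989), 453--471.

\bibitem{EH2} K. Ecker and G. Huisken, {\it Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. {\bf 105} (1991), 547--569.

\bibitem{FY} Y. Fu and D. Yang, {\it Complete self-shrinkers with constant norm of the second fundamental form in $\R^4$}, arXiv:2610.24964.

\bibitem{GZ} S. Guan and Y. Zhao, {\it Rigidity of three-dimensional self-shrinkers with constant norm of the second fundamental form}, arXiv:2610.18947.

\bibitem{Ha} W. K. Hayman, {\it The local growth of power series: a survey of the Wiman--Valiron method}, Canad. Math. Bull. {\bf 17} (1974), 317--358.

\bibitem{Hu} G. Huisken, {\it Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. {\bf 20} (1984), 237--266.

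\bibitem{I} T. Ilmanen, {\it Lectures on mean curvature flow and related equations}, arXiv:2601.21952.

\bibitem{LW1} Z. Li and G. Wei, {\it A rigidity theorem of self-expander}, arXiv:2309.16321.

\bibitem{LW2} Z. Li and G. Wei, {\it Complete Lagrangian self-expanders in $\C^2$}, arXiv:2309.16324.

\bibitem{LW3} Z. Li and G. Wei, {\it Complete space-like self-expanders in the Minkovski space}, arXiv:2401.00106.

\bibitem{LX} Z. Li and C. Xing, {\it Rigidity and classification of complete translating solitons and self-expanders with constant curvature in $\R^4$}, arXiv:2611.20763.

\bibitem{N} A. Naber, {\it Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. {\bf 645} (2010), 125--153.

\bibitem{W} L. Wang, {\it Asymptotic structure of self-shrinkers}, arXiv:1610.04904.

\end{thebibliography}

\end{document}
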